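\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntc}[thm]{Notation}
\newtheorem{ejm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}
\newcommand{\FF}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cores}{cor}

\title[The Passi--Sehgal quotient over arbitrary fields]{The Passi--Sehgal quotient and the modular isomorphism problem over arbitrary fields}
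\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1972 Passi and Sehgal proved that a finite $p$-group $G$ with trivial third dimension subgroup $D_3(G)$ is determined by its group algebra over the field with $p$ elements. We prove that the same holds over every field $F$ of characteristic $p$. In particular, the modular isomorphism problem has a positive answer over all fields for the $2$-groups of class two and exponent four. More generally, $FG$ determines $G/D_3(G)$ for every finite $p$-group of odd order and for every finite $2$-group of class two.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite $p$-group and $F$ a field of characteristic $p$. The modular isomorphism problem asks whether the algebra $FG$ determines $G$. Garc\'ia-Lucas, Margolis and del R\'io~\cite{GMR} found counterexamples among the $2$-groups of class three. We refer to~\cite{Ma} for the history of the problem.

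Most of the positive results which cover large families of groups assume $F=\FF_p$. Their prototype is the theorem of Passi and Sehgal~\cite{PS}, according to which $\FF_pG$ determines the quotient of $G$ by its third dimension subgroup $D_3(G)$. It was extended, still over the prime field, by Sandling~\cite{Sa} and recently by Tuzzolo~\cite{Tu}. For $p=2$, the groups with $D_3(G)=1$ are those whose Frattini subgroup is central and elementary abelian. They are the groups counted by Higman~\cite{Hi} in his lower bound $2^{(2/27+o(1))n^3}$ for the number of groups of order $2^n$.

The proof of Passi and Sehgal takes place in the quotient of $\FF_pG$ by the cube of the augmentation ideal. Over a larger field this quotient is not enough: over $\FF_4$ it does not separate the dihedral and the quaternion group of order $8$. Whether their theorem holds over all fields has remained open, and only special cases are known. Margolis and Sakurai treated two-generated groups of class two~\cite{MS1} and groups of order $64$~\cite{MS2}. Garc\'ia-Lucas and Margolis~\cite{GM} treated groups of class two with cyclic center, with a restriction in characteristic two which was removed by Kao and Sun~\cite{KS}. For an arbitrary group with $D_3(G)=1$, Liu~\cite[Theorem 7.6]{Li} obtained a positive answer over $\FF_{p^m}$ when $m$ is prime to $c!$, where $c$ is the number of connected components of the automorphism group of $\overline{\FF}_pG$.

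The main result of this paper, Theorem~\ref{thm-main}, states that $FG\cong FH$ implies $G/D_3(G)\cong H/D_3(H)$, for any field $F$ of characteristic $p$, provided that $p$ is odd or $G$ has class at most two. This settles the question for all primes (Corollary~\ref{cor-main}). For odd $p$ there is no hypothesis on $G$, and we recover the Jennings Lie algebra over $\FF_p$ in all degrees less than $p$. For $2$-groups of larger class we recover only the commutator map of $G/D_3(G)$. We do not solve the modular isomorphism problem for all groups of class two.

The proof consists in restricting the possible actions of an algebra isomorphism on first homology. The two group bases define two $\FF_p$-structures on $I/I^2$, where $I$ is the augmentation ideal. Using the derivations of the whole group algebra, we show that they differ by a product of elementary transformations of a special kind. For odd $p$ these transformations preserve the quadratic relations of the algebra. For $p=2$ they need not, and this is the main difficulty.

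The paper is organized as follows. In \S\ref{sec-rel} the problem is translated into linear algebra. In \S\ref{sec-der} we describe the action of derivations on the Frattini quotient, and in \S\ref{sec-rig} we compare the two $\FF_p$-structures. A connectedness statement for systems of quadratic forms in characteristic two is proved in \S\ref{sec-two}. The main theorem is deduced in \S\ref{sec-main}.

\section{Group bases and their relations}\label{sec-rel}

\subsection{Two rational structures}
\mbox{}

Assume that $FG\cong FH$ as $F$-algebras. The isomorphisms are the $F$-points of a scheme of finite type over $\FF_p$. This scheme is not empty, so it has a point over $k:=\overline{\FF}_p$. We may therefore assume that
\[
A:=kG=kH .
\]
Let $I$ be the radical of $A$ and let $\varepsilon:A\to A/I=k$ be the projection. It is the augmentation for both group bases.

Put $U:=I/I^2$. The map $x\mapsto x-1$ identifies $V:=G/\Phi(G)$ and $V':=H/\Phi(H)$ with two $\FF_p$-structures on $U$. The word \emph{rational} will always refer to $V$, and $V^*$ denotes $\Hom(V,\FF_p)\subset U^*$. For $g\in U$ and $\mu\in U^*$, we write $g\otimes\mu$ for the endomorphism $u\mapsto\mu(u)g$ of $U$.

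\subsection{Relations}
\mbox{}

Let $N_i$ be the kernel of the multiplication map $U^{\otimes i}\to I^i/I^{i+1}$. For $p=2$ we also consider the following space of quadratic forms on $U$:
\[
K:=\{u\mapsto\lambda(u^2)\mid\lambda\in(I^2/I^3)^*\}.
\]
These spaces are defined over $\FF_p$ both with respect to $V$ and with respect to $V'$.

By a theorem of Jennings and Lazard, see~\cite[\S4]{Ma}, the dimension subgroup $D_n(G):=G\cap(1+I^n)$ equals $\prod_{ip^j\geq n}\gamma_i(G)^{p^j}$. For odd $p$ we denote by
\[
L(G):=\bigoplus_{i<p}D_i(G)/D_{i+1}(G)
\]
the graded Lie algebra over $\FF_p$ whose bracket is induced by the group commutator. Brackets of degree at least $p$ are set equal to zero.

\begin{lema}\label{lem-test}
Let $e\in\GL(U)$ be such that $e(V)=V'$.
\begin{enumerate}
\item If $p$ is odd and $e$ preserves $N_i$ for all $i<p$, then $L(G)\cong L(H)$ and $G/D_3(G)\cong H/D_3(H)$.
\item If $p=2$ and $e$ preserves $K$, then $G/D_3(G)\cong H/D_3(H)$.
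\end{enumerate}
\end{lema}

\begin{proof}
The map $x\mapsto x-1$ embeds $D_i/D_{i+1}$ in $I^i/I^{i+1}$. It takes group commutators to ring commutators and, for $p=2$, squares to squares.

Let $p$ be odd and $i<p$. The image of $D_i(G)/D_{i+1}(G)$ is the $\FF_p$-span of the Lie monomials of length $i$ in the elements of $V$. Hence $e$ induces an isomorphism $L(G)\to L(H)$. The group $G/D_3(G)$ has exponent dividing $p$ and class at most two, so it is determined by its commutator map $V\times V\to D_2(G)/D_3(G)$.

Let $p=2$. The group $G/D_3(G)$ is a central extension of $V$ by the elementary abelian group $W:=D_2(G)/D_3(G)$. Such an extension is determined by its squaring map $q:V\to W$. The image of $q$ spans $W$, and the rational forms in $K$ are the $\lambda\circ q$ with $\lambda\in\Hom(W,\FF_2)$. Hence the pair $(V,K)$ determines $q$.
\end{proof}

\begin{ejm}
For the dihedral and the quaternion group of order $8$, the space $K$ is spanned by $xy$ and by $x^2+xy+y^2$, respectively. These forms become equivalent over $\FF_4$. So the existence of $e$ cannot be deduced from the truncation $A/I^3$ alone.
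\end{ejm}

\section{Derivations and roots}\label{sec-der}

Let $O$ be the quotient of $A$ by the ideal generated by all the ring commutators and by the $p$-th powers of the elements of $I$. Every derivation of $A$ preserves this ideal. The algebra $O$ is the group algebra of $V$, and also that of $V'$. We write $V$ multiplicatively inside $O$ and additively inside $U$.

\begin{ntc}
For $\mu\in U^*$, let $\partial_\mu$ be the derivation of $O$ given by $\partial_\mu(x)=\mu(x)x$ for $x\in V$. Put $T:=\{\partial_\mu\mid\mu\in U^*\}$, so that
\[
\Der O=\bigoplus_{g\in V}gT .
\]
We call $\partial_\mu$ \emph{regular} if $\mu$ is injective on $V$. In that case its eigenspaces in $O$ are the lines $kx$, $x\in V$. The space $T'$ and its regular elements are defined in the same way from $V'$.
\end{ntc}

The elements of $T$ and of $T'$ are induced by derivations of $A$, given by the same formulas on $G$ and on $H$. The remaining derivations are described by the usual centralizer decomposition; compare~\cite{An,LW}, where the passage to commutative quotients is used to study the Lie algebra $HH^1(kG)$.

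\begin{dfn}
A \emph{root} of $G$ is a pair $(g,\mu)$ of non-zero elements $g\in V$, $\mu\in V^*$ with the following property: there are a lift $\tilde g\in G$ of $g$, with centralizer $C$, and a homomorphism $\lambda:C\to\FF_p$ such that $\mu=\cores_C^G\lambda$. Here $\cores_C^G\lambda$ is the composition of $\lambda$ with the transfer.
\end{dfn}

\begin{lema}\label{lem-roots}
\mbox{}
\begin{enumerate}
\item The image of $\Der A$ in $\Der O$ is contained in the span of $T$ and of the derivations $g\partial_\mu$, where $(g,\mu)$ is a root.
\item If $(g,\mu)$ is a root, then $g\otimes\mu$ is induced on $U$ by a derivation of $A$ which preserves $I$.
\end{enumerate}
\end{lema}

\begin{proof}
The formula $\delta_c(x)=c(x)x$, $x\in G$, identifies $\Der A$ with the space of cocycles $Z^1(G,kG)$ for the conjugation action. This space is spanned by cocycles $c\in Z^1(G,\FF_pX)$, where $X$ runs over the conjugacy classes of $G$. Let $\tilde g\in X$ have centralizer $C$ and image $g\in V$. Then $\delta_c$ induces $g\partial_\mu$ on $O$, where $\mu=\varepsilon\circ c$. Under Shapiro's isomorphism $H^1(G,\FF_pX)\cong\Hom(C,\FF_p)$, the map induced by $\varepsilon$ is the corestriction~\cite[III.6, III.9]{Br}. So the forms $\mu$ obtained in this way are exactly the $\cores_C^G\lambda$. This proves (1).

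The derivation $x\mapsto(c(x)-\mu(x))x$ of $A$ takes values in $I$. All the elements of $X$ are congruent modulo $I^2$, so it induces $g\otimes\mu$ on $U$.
\end{proof}

The hypothesis on the nilpotency class will be used only through the next lemma.

\begin{lema}\label{lem-cyclic}
Let $p=2$, let $G$ have class at most two and let $C$ be the centralizer of an element of $G$. If $G/C$ is not cyclic, then $\cores_C^G\lambda=0$ for every $\lambda\in\Hom(C,\FF_2)$.
\end{lema}

\begin{proof}
The group $C$ contains all the commutators. Choose $C<C_1\leq G$ such that $C_1/C$ is a Klein four-group. By transitivity, it is enough to show that the transfer from $C_1$ to $C$ takes its values in the subgroup generated by the squares of elements of $C$. Let $\{1,y,y',yy'\}$ be a transversal. The transfer of $x\in C$ is
\[
x\,x^y\,x^{y'}x^{yy'}=x^4[x,y]^2[x,y']^2 .
\]
If $x\in C_1\setminus C$, we may assume that $x$ and $y$ generate $C_1/C$. The transfer of $x$ is then $x^2(x^2)^y=(x^2)^2[x,y]^2$, and $x^2\in C$.
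\end{proof}

\section{Rigidity of the Frattini quotient}\label{sec-rig}

\begin{dfn}
A subspace $\fd\subset\End U$ defined over $\FF_p$ will be called \emph{admissible} if:
\begin{enumerate}
\item $g\otimes\mu\in\fd$ for every root $(g,\mu)$ of $G$;
\item for every rational $\xi\in\fd$ of rank one, all the invertible maps $1+t\xi$, $t\in k$, normalize $\fd$.
\end{enumerate}
The subgroup of $\GL(U)$ generated by the maps in (2) is denoted by $\Sigma(\fd)$.
\end{dfn}

The proof of the next proposition follows the classical dominance argument for the conjugacy of Cartan subalgebras. The automorphisms used in it play the role of toral switching in restricted Lie algebras~\cite{Wi,Pr}.

\begin{prop}\label{prop-rigid}
If $\fd$ is admissible, there is $d\in\Sigma(\fd)$ such that $d(V)=V'$.
\end{prop}

\begin{proof}
Let $\fM\subset\Der O$ be the span of the derivations $g\partial_\mu$ such that $g\in V$, $\mu\in V^*$ and $g\otimes\mu\in\fd$. It contains $T$, which corresponds to the neutral element $g$. By Lemma~\ref{lem-roots}(1), it contains $T'$ as well.

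Fix such a pair $(g,\mu)$ and put $\xi=g\otimes\mu$. For $t\in k$, the unit $f=1+t(g-1)$ of $O$ satisfies $f^p=1$. Hence
\[
\varphi_t(x):=x\,f^{\mu(x)},\qquad x\in V,
\]
defines an endomorphism of $O$. It induces $1+t\xi$ on $U$, so it is an automorphism whenever $1+t\xi$ is invertible. These automorphisms form an irreducible family through the identity, with derivative $(g-1)\partial_\mu$ at $t=0$. Let $\mathcal G\subset\Aut O$ be the group generated by all these families. It is closed and connected~\cite[I.2.2]{Bo}, and it acts on $U$ through $\Sigma(\fd)$. Its Lie algebra contains the span $\fM_+$ of the derivations $(g-1)\partial_\mu$.

Let us check that $\mathcal G$ normalizes $\fM$. We identify the module of K\"ahler differentials of $O$ with $O\otimes U$ by $dx/x\mapsto1\otimes x$, $x\in V$. For $\delta\in\Der O$, let $\nabla\delta\in O\otimes\End U$ be the matrix of the Lie derivative in this frame, that is,
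\[
(\nabla\delta)(x)=d\bigl(\delta(x)/x\bigr),\qquad x\in V .
\]
Then $\nabla(g\partial_\mu)$ is the product of the scalar $g\in O$ and the endomorphism $g\otimes\mu$. Since $\fd$ is defined over $\FF_p$, we get
\[
\fM=\{\delta\in\Der O\mid\nabla\delta\in O\otimes\fd\}.
\]
The matrix of $\varphi=\varphi_t$ in the same frame is $J=1+c\,\xi$, where $c=tg/f\in O$. For $\delta_1=\varphi\delta\varphi^{-1}$, naturality of the Lie derivative gives
\[
\nabla\delta_1=J\,\varphi(\nabla\delta)\,J^{-1}-\delta_1(J)J^{-1},
\]
where $\varphi$ and $\delta_1$ act on the coefficients. The last term is a multiple of $\xi$. Condition (2) of admissibility is an identity of rational functions in the parameter, so it remains true when the parameter is specialized to $c$. Hence $J$ normalizes $O\otimes\fd$, and $\delta\in\fM$ implies $\delta_1\in\fM$.

We now have two morphisms
\[
\mathcal G\times T\longrightarrow\fM,\qquad\mathcal G\times T'\longrightarrow\fM,\qquad(\alpha,\delta)\longmapsto\alpha\delta\alpha^{-1},
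\]
and we claim that both are dominant. The map $\fM\to U^*$, $\delta\mapsto\varepsilon\circ\delta$, has kernel $\fM_+$ and is bijective both on $T$ and on $T'$. Hence $\fM=T'\oplus\fM_+$. Let $\delta'\in T'$ be regular. Since $T'$ is commutative and $\mathcal G$ normalizes $\fM$,
\[
[\fM,\delta']=[\fM_+,\delta']\subset\fM .
\]
The adjoint action of $\delta'$ on $\Der O=\bigoplus_{h\in V'}hT'$ is diagonalizable, with kernel $T'$. It follows that $\fM=T'\oplus[\fM_+,\delta']$. So the differential of the second morphism at $(1,\delta')$ is surjective. The same argument applies to the first one, and the claim is proved.

The two morphisms remain dominant when restricted to regular elements, so their images meet. Therefore some $\alpha\in\mathcal G$ conjugates a regular element of $T$ to a regular element of $T'$. Comparing eigenvectors of augmentation one, we get $\alpha(V)=V'$. The map $d$ induced by $\alpha$ on $U$ has the required properties.
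\end{proof}

\section{Systems of quadratic forms in characteristic two}\label{sec-two}

In this section $p=2$ and $G$ has class at most two. Let $S\subset\GL(U)$ be the stabilizer of $K$, with its reduced structure, and let $S^0$ be its identity component. Our purpose is to construct an admissible $\fd$ such that $\Sigma(\fd)\cap S\subset S^0$.

\subsection{Endomorphisms of the system}
\mbox{}

The polar form of a quadratic form $Q$ is denoted by $Q(u,v)$. Two vectors $u,v$ are \emph{orthogonal} if $Q(u,v)=0$ for all $Q\in K$. Let $Z:=U^\perp$ be the radical, and put
\[
K_u:=\{Q(u,\cdot)\mid Q\in K\}\subset U^*.
\]
For $\xi\in\End U$ put $Q^\xi(u):=Q(u,\xi u)$. Then
\begin{gather}
Q\circ(1+t\xi)=Q+t\,Q^\xi+t^2\,Q\circ\xi,\label{eq-exp}\\
Q^\xi(u,v)=Q(u,\xi v)+Q(\xi u,v).\label{eq-polar}
\end{gather}
Define
\[
\fs:=\{\xi\in\End U\mid Q^\xi\in K\text{ for all }Q\in K\}.
\]
This space is normalized by $S$ and contains all the maps with image in $Z$. By~\eqref{eq-polar} we have $(Q^\xi)^\eta(u)=Q^{\xi\eta}(u)+Q(\xi u,\eta u)$. Therefore
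\begin{equation}\label{eq-prod}
\xi,\eta\in\fs\ \text{ and }\ \xi U\perp\eta U\quad\Longrightarrow\quad\xi\eta\in\fs .
\end{equation}
Note also that $g\otimes\mu\in\fs$ if and only if $\mu K_g\subset K$.

Let $(g,\mu)$ be a root, and let $\delta$ be a derivation inducing $\xi=g\otimes\mu$ as in Lemma~\ref{lem-roots}(2). If $Q(u)=\lambda(u^2)$, then $Q^\xi(u)=\lambda(\delta(u^2))$. Hence $g\otimes\mu\in\fs$. The forms in $K_g$ vanish on the image in $V$ of the centralizer of $\tilde g$, so Lemma~\ref{lem-cyclic} gives $\dim K_g\leq1$. If $g\notin Z$, we denote by $a_g\in V^*$ the generator of $K_g$. Thus
\begin{equation}\label{eq-root}
a_g(g)=0,\qquad\mu a_g\in K .
\end{equation}

\subsection{Special planes}
\mbox{}

\begin{dfn}
A rational plane $P\subset U$ is \emph{special} if there is a rational plane $P^*\subset U^*$ such that:
\begin{enumerate}
\item $K_u\subset P^*$ for all $u\in P$;
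\item the pairing between $P^*$ and $P$ is perfect;
\item $K$ contains the product of two independent rational elements of $P^*$.
\end{enumerate}
\end{dfn}

Under these conditions $P^*$ is spanned by the spaces $K_u$, $u\in P$. Hence $P^\perp$ is the annihilator of $P^*$, and $U=P\oplus P^\perp$.

Choose a maximal family $P_1,\dots,P_r$ of pairwise orthogonal special planes, and let $Q_i\in K$ be a product as in (3) for $P_i$. We get an orthogonal decomposition
\[
U=P_1\oplus\dots\oplus P_r\oplus U_0,\qquad Z\subset U_0 .
\]

\begin{lema}\label{lem-planes}
Let $(g,\mu)$ be a root.
\begin{enumerate}
\item If $g\notin U_0$, then $g\in P_i+Z$ and $a_g,\mu\in P_i^*$ for some $i$.
\item Assume that $g\in U_0$ and that there is a root $(h,\nu)$ with $h\in U_0$ not orthogonal to $g$. Then $\mu=a_g$; in particular $a_g^2\in K$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Choose $i$ such that the component $u$ of $g$ in $P_i$ is not zero. Then $Q_i(g,\cdot)$ is a non-zero element of $P_i^*$, so $a_g\in P_i^*$. Thus both $g$ and $u$ are orthogonal to $P_i^\perp$. The difference $g-u$ is also orthogonal to $P_i$, and so it lies in $Z$. Choose $v\in P_i$ with $a_g(v)=1$. By~\eqref{eq-root},
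\[
(\mu a_g)(v,\cdot)=\mu+\mu(v)a_g
\]
belongs to $K_v\subset P_i^*$. Hence $\mu\in P_i^*$.

(2) We have $a_g(h)=a_h(g)=1$. Suppose that $\mu\neq a_g$. Then $(\mu a_g)(h,\cdot)=\mu+\mu(h)a_g$ is a non-zero rational element of $K_h$, so it equals $a_h$. Hence $\mu$ and $a_g$ form a basis of $\langle a_g,a_h\rangle$. The plane $\langle g,h\rangle\subset U_0$ is therefore special, which contradicts maximality.
\end{proof}

\subsection{An admissible space}
\mbox{}

Let $R\subset U_0$ be spanned by $Z$ and by the vectors $g\in U_0$ which occur in a root. Put $E:=R\cap R^\perp$, so that $Z\subset E$, and define
\[
\fs_1:=\{\eta\in\fs\mid\eta U\subset R,\ \eta E\subset E\},\qquad
\fe:=\{\eta\in\fs\mid\eta U\subset E\}\subset\fs_1 .
\]
Let $\eta\in\fs_1$, $u\in P_i$ and $Q\in K$. Since $\eta U\subset U_0$, formula~\eqref{eq-polar} gives $Q(\eta u,\cdot)=Q^\eta(u,\cdot)\in P_i^*$. This linear form vanishes on $P_i$, so it is zero. Hence
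\begin{equation}\label{eq-radical}
\eta P_i\subset Z\qquad\text{for all }\eta\in\fs_1 .
\end{equation}

Put $K_i:=K\cap\operatorname{Sym}^2P_i^*$. If $\dim K_i\geq2$, let $\fb_i:=\End P_i$. If $K_i$ is spanned by $Q_i=xy$, let $\fb_i\subset\End P_i$ be the algebra of the maps which are diagonal in the coordinates $x,y$. The elements of $\fb_i$ are extended by zero on $P_i^\perp$. Finally, define
\[
\fa:=\fe\oplus\bigoplus_i\fb_i,\qquad\fd:=\fs_1\oplus\bigoplus_i\fb_i .
\]
All these spaces are defined over $\FF_2$. By~\eqref{eq-prod}, both $\fe\fs_1$ and $\fs_1\fe$ lie in $\fe$. Moreover $\fb_i\fs_1=0$, and $\fs_1\fb_i\subset\fe$ by~\eqref{eq-radical}. Therefore
\begin{equation}\label{eq-ideal}
\fa\fd+\fd\fa\subset\fa .
\end{equation}

\begin{lema}\label{lem-dichotomy}
Let $\xi=g\otimes\mu\in\fd$ with $g\in V$, $\mu\in V^*$ non-zero. Then either $\xi\in\fa$, or $\xi\in\fs_1$ and $\mu^2\in K$.
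\end{lema}

\begin{proof}
Write $\xi=\eta+\sum_ib_i$ with $\eta\in\fs_1$ and $b_i\in\fb_i$. Then $\eta=g_0\otimes\mu$ and $b_i=g_i\otimes\mu$, where $g_0\in U_0$ and $g_i\in P_i$ are the components of $g$. If some $b_i$ is not zero, then $\mu$ does not vanish on $P_i$. By~\eqref{eq-radical} we get $g_0\in Z$, and $\xi\in\fa$.

We may thus assume that $\xi\in\fs_1$ and $g\in R\setminus E$. There is a root $(h,\nu)$ with $h\in U_0$ not orthogonal to $g$. Then $h\notin E$, so there is a root $(h',\nu')$ with $h'\in U_0$ not orthogonal to $h$. By Lemma~\ref{lem-planes}(2), $K$ contains $a_h^2$ and $a_{h'}^2$.

Choose a rational $b\in K_g$ with $b(h)=1$. Since $\xi\in\fs$, the form $Q=\mu b$ belongs to $K$. Hence $Q(h,\cdot)=\mu+\mu(h)b$ is either $0$ or $a_h$. In the first case $\mu=b$, and $\mu^2=Q\in K$. In the second case $Q(h,h')=1$, so $Q(h',\cdot)=a_{h'}$. The independent forms $a_h,a_{h'}$ then lie in $\langle\mu,b\rangle$. Hence $\mu\in\langle a_h,a_{h'}\rangle$, and again $\mu^2\in K$.
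\end{proof}

\begin{prop}\label{prop-two}
The space $\fd$ is admissible, and $\Sigma(\fd)\cap S\subset S^0$.
\end{prop}

\begin{proof}
Let $(g,\mu)$ be a root. If $g\in E$, then $g\otimes\mu\in\fe$. If $g\in U_0\setminus E$, then $\mu=a_g$ by Lemma~\ref{lem-planes}(2). This form vanishes on $E$, so $g\otimes\mu\in\fs_1$. In the remaining case $g=u+z$ with $u\in P_i$, $z\in Z$ and $\mu\in P_i^*$. Then $z\otimes\mu\in\fe$ and $u\otimes\mu\in\End P_i$. If $K_i$ is spanned by $xy$, then \eqref{eq-root} gives $\{\mu,a_g\}=\{x,y\}$ and $a_g(u)=0$, so $u\otimes\mu$ is diagonal. Thus $g\otimes\mu\in\fd$ in all cases.

By~\eqref{eq-ideal}, the invertible elements of $1+\fa$ form a group $\mathcal A$ which normalizes $\fd$. Let $\xi=g\otimes\mu\in\fd\setminus\fa$ be rational. By Lemma~\ref{lem-dichotomy}, for every $Q\in K$ both $Q^\xi$ and $Q\circ\xi=Q(g)\mu^2$ lie in $K$. By~\eqref{eq-exp}, the invertible maps $1+t\xi$ lie in $S$, hence in $S^0$. They preserve $R$ and $E$, so they normalize $\fs_1$. They also normalize $\fa$, by~\eqref{eq-ideal}. This proves that $\fd$ is admissible and that
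\[
\Sigma(\fd)\subset\mathcal A\cdot S^0 .
\]

It remains to show that $\mathcal A\cap S\subset S^0$. Let $w=1+m\in\mathcal A\cap S$, and write $m=\eta+\sum_ib_i$ with $\eta\in\fe$ and $b_i\in\fb_i$. We claim that each $b_i$ lies in $\fs$.

The polar forms of the elements of $K$ are proportional on the plane $P_i$. So for every $Q\in K$ the form $Q^{b_i}$ is a multiple of $Q_i^{b_i}$, and it is enough to prove that $Q_i^{b_i}\in K_i$. This is clear if $\dim K_i=3$. If $\dim K_i=1$, then $b_i$ is diagonal and $Q_i^{b_i}=\operatorname{tr}(b_i)Q_i$.

Assume that $\dim K_i=2$. In suitable rational coordinates,
\[
K_i=\langle x^2,\ xy+\epsilon y^2\rangle,\qquad\epsilon\in\{0,1\}.
\]
The map $w$ acts on $P_i^*$ as $1+b_i$, and it preserves $K_i$. In particular it preserves the line of squares $kx^2$. So $x\circ w=\alpha x$ and $y\circ w=\beta x+\gamma y$, with $\alpha\gamma\neq0$. We find
\[
Q_i^{b_i}=\beta x^2+(\alpha+\gamma)xy .
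\]
This lies in $K_i$ if $\epsilon=0$. If $\epsilon=1$, then $(xy+y^2)\circ w\equiv\alpha\gamma\,xy+\gamma^2y^2$ modulo $x^2$. This forces $\alpha=\gamma$, and again $Q_i^{b_i}\in K_i$. The claim is proved.

Thus $m\in\fs$. Since $1+m$ preserves $K$, formula~\eqref{eq-exp} with $t=1$ shows that $Q\circ m\in K$ for all $Q\in K$. The same formula now shows that every invertible map $1+tm$ lies in $S$. These maps form an irreducible family which contains $1$ and $w$. Hence $w\in S^0$.
\end{proof}

\section{Descent to the prime field}\label{sec-main}

We will use Lang's theorem~\cite[V.16.4]{Bo}: if $X$ is a connected linear algebraic group over $\FF_p$ and $\sigma$ is the Frobenius map of $X(k)$, then $x\mapsto x\,\sigma(x)^{-1}$ is surjective.

\begin{thm}\label{thm-main}
Let $F$ be a field of characteristic $p$, and let $G$ and $H$ be finite $p$-groups such that $FG\cong FH$ as $F$-algebras.
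\begin{enumerate}
\item If $p$ is odd, then $G/D_3(G)\cong H/D_3(H)$. Moreover, $L(G)\cong L(H)$ as graded Lie algebras over $\FF_p$.
\item If $p=2$ and $G$ has class at most two, then $G/D_3(G)\cong H/D_3(H)$.
\end{enumerate}
\end{thm}

\begin{proof}
We keep the setting of \S\ref{sec-rel}.

(1) For $\xi\in\End U$, let $\xi_1,\dots,\xi_i$ be the commuting operators on $U^{\otimes i}$ given by the action of $\xi$ on each factor. Let $\fd$ be the space of those $\xi$ such that $\xi_1+\dots+\xi_i$ preserves $N_i$ for all $i<p$. It is defined over $\FF_p$. By Lemma~\ref{lem-roots}(2), it contains $g\otimes\mu$ for every root $(g,\mu)$.

Let $\xi\in\fd$ have rank one, so that $\xi^2=\kappa\xi$ for some $\kappa\in k$. Each power sum $\xi_1^j+\dots+\xi_i^j$, $j\geq1$, is then a multiple of $\xi_1+\dots+\xi_i$. Since $i<p$, Newton's identities show that the elementary symmetric functions of $\xi_1,\dots,\xi_i$ preserve $N_i$. Hence so does $(1+t\xi)^{\otimes i}$. It follows that $\fd$ is admissible and that $\Sigma(\fd)$ preserves $N_i$ for all $i<p$. We conclude by Proposition~\ref{prop-rigid} and Lemma~\ref{lem-test}(1).

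(2) Let $\fd$ be the space of \S\ref{sec-two}. By Propositions~\ref{prop-rigid} and~\ref{prop-two}, there is $d\in\Sigma(\fd)$ with $d(V)=V'$. Let $\phi$ and $\phi'$ be the Frobenius-semilinear bijections of $U$ whose fixed sets are $V$ and $V'$, and put $\sigma(x)=\phi x\phi^{-1}$ for $x\in\GL(U)$. Then $\phi'=d\phi d^{-1}$. Consider the linear map
\[
\theta:=\phi'\phi^{-1}=d\,\sigma(d)^{-1}.
\]
The generating set of $\Sigma(\fd)$ is stable under $\sigma$, so $\theta\in\Sigma(\fd)$. The space $K$ is defined over $\FF_2$ for both structures, so $\theta\in S$. By Proposition~\ref{prop-two}, $\theta\in S^0$.

Lang's theorem provides $e\in S^0$ with $\theta=e\,\sigma(e)^{-1}$. Then $\phi'=e\phi e^{-1}$, so $e(V)=V'$. As $e$ preserves $K$, Lemma~\ref{lem-test}(2) applies.
\end{proof}

\begin{cor}\label{cor-main}
Let $G$ be a finite $p$-group with $D_3(G)=1$, and let $F$ be any field of characteristic $p$. If $H$ is a group such that $FG\cong FH$, then $G\cong H$. In particular, this holds for all finite $2$-groups of class at most two and exponent at most four.
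\end{cor}

\begin{proof}
We have $|H|=|G|$, and $G$ has class at most two. By Theorem~\ref{thm-main}, $G$ is isomorphic to a quotient of $H$, hence to $H$.

In a group of class at most two and exponent at most four, the identity $(xy)^4=x^4y^4[y,x]^6$ shows that commutators have order at most two. Hence $D_3(G)=G^4\gamma_2(G)^2\gamma_3(G)$ is trivial.
\end{proof}

\begin{obs}
For a $2$-group of arbitrary class, one can take for $\fd$ the Lie algebra of the endomorphisms which stabilize the space of polar forms of $K$. An alternating form vanishes on the image of a map of rank one. Hence $\fd$ is admissible and $\Sigma(\fd)$ preserves this space of forms. By Proposition~\ref{prop-rigid}, $FG$ determines the commutator map
\[
G/\Phi(G)\times G/\Phi(G)\longrightarrow\gamma_2(G)D_3(G)/D_3(G).
\]
We do not know whether it also determines the squaring map in this generality.
\end{obs}

\end{document}
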